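\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\title[Brownian loops, Green kernels and Robin centers]
{A short proof of Green-kernel convexity and nondegeneracy of Robin centers in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_{s,\Omega}$ be the Green kernel of the spectral power $(-\Delta_D)^s$
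on a bounded convex domain $\Omega\subset\R^N$, where $0<2s<N$. We give short
proofs of the theorems of Liang--Wang that $K_{s,\Omega}^{-1/(N-2s)}$ is
jointly convex and that the Robin function has exactly one critical point,
which is nondegenerate. The first follows from a single application of the
Borell--Brascamp--Lieb inequality. For the second, we write the Robin function
as a negative moment of the largest dilation of a Brownian loop that fits in
$\Omega$. This formula shows that the Hessian is positive definite at every
point, for all $0<2s<N$, with no smoothness of the boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

Solutions of many nearly critical elliptic problems concentrate at critical
points of a Robin function; see \cite{Rey,BandleFlucher}. One therefore wants
to know when such a point is unique and nondegenerate. For the Laplacian on a
bounded convex domain, uniqueness follows from the convexity theorems of
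Caffarelli--Friedman \cite{CF} in the plane and of Cardaliaguet--Tahraoui
\cite{CT} in higher dimensions. As reported in \cite[Section~1]{LW},
Li--Liu--Ma showed that the Hessian is positive definite when the convex
domain is smooth. For the spectral fractional Laplacian, Ortega \cite{Ortega}
studied the Hessian on symmetric domains.

Liang--Wang \cite{LW} recently treated all real powers of the Dirichlet
Laplacian below half the dimension. Their proof of nondegeneracy begins with a
curvature identity for a degenerate extension problem at orders $0<s<1$. It
reaches higher orders by repeated doubling, through an asymptotic expansion of
truncated energies. Here we prove all of their main theorems by a direct
argument which is the same at every order.

Throughout, $\Omega\subset\R^N$ is nonempty, bounded, open and convex, and
\[
 s>0,\qquad m:=N-2s>0.
\]
Let $g_t(z)=(4\pi t)^{-N/2}e^{-|z|^2/(4t)}$, and let $p_\Omega$ be the
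Dirichlet heat kernel of $\Omega$. For $x\ne y$, the kernel of
$(-\Delta_D)^{-s}$ and the Riesz kernel are
\begin{align*}
 K_{s,\Omega}(x,y)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}p_\Omega(t,x,y)\dd t,\\
 \Phi_s(x-y)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}g_t(x-y)\dd t
 =a_{N,s}|x-y|^{-m},
 \qquad a_{N,s}:=\frac{\Gamma(m/2)}{4^s\pi^{N/2}\Gamma(s)}.
\end{align*}

\begin{definition}
The \emph{regular part} is $H_{s,\Omega}(x,y):=\Phi_s(x-y)-K_{s,\Omega}(x,y)$,
continued to the diagonal by Theorem~\ref{thm:robin} below. The \emph{Robin
function} is $R_{s,\Omega}(y):=H_{s,\Omega}(y,y)$.
\end{definition}

The first result is \cite[Theorem~1.2]{LW}. The case $s=1$ goes back to
Borell \cite{Borell84}.

\begin{theorem}\label{thm:green}
The function $\Psi_{s,\Omega}$, equal to $K_{s,\Omega}^{-1/m}$ off the
diagonal and to $0$ on it, is convex and continuous on $\Omega\times\Omega$.
\end{theorem}

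To describe the Robin function, let $W$ be Brownian motion in $\R^N$ with
generator $\Delta$ and $W_0=0$, and let $b(\tau):=W_\tau-\tau W_1$,
$0\le\tau\le1$, be the Brownian loop. We call
\begin{equation}\label{eq:rho-intro}
 \rho_b(y):=\sup\{r\ge0:\ y+rb(\tau)\in\Omega\text{ for all }\tau\in[0,1]\}
\end{equation}
the \emph{dilation radius} of $b$ at $y\in\Omega$.

\begin{theorem}\label{thm:robin}
The regular part has a unique real-analytic extension to
$\Omega\times\Omega$. For every $y\in\Omega$,
\begin{equation}\label{eq:loop}
 R_{s,\Omega}(y)=\kappa\,\E\bigl[\rho_b(y)^{-m}\bigr],
 \qquad \kappa:=\frac{2}{m(4\pi)^{N/2}\Gamma(s)},
\end{equation}
and
\begin{equation}\label{eq:lower}
 R_{s,\Omega}(y)\ge a_{N,s}\bigl[2\dist(y,\partial\Omega)\bigr]^{-m}.
\end{equation}
\end{theorem}

Each $\rho_b$ is concave, so \eqref{eq:loop} exhibits the Robin function as
an average of convex functions. It also gives the second-order statement.

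\begin{theorem}\label{thm:hessian}
The matrix $D^2R_{s,\Omega}(y)$ is positive definite at every $y\in\Omega$.
The function $R_{s,\Omega}$ is strictly convex, tends to $+\infty$ at
$\partial\Omega$, and has exactly one critical point. This point is its global
minimizer and is nondegenerate, of Morse index zero.
\end{theorem}

Theorems~\ref{thm:robin} and~\ref{thm:hessian} contain
\cite[Theorems~1.3, 1.6 and~1.7]{LW}. In particular, they cover the spectral
fractional Laplacian ($0<s<1$) and the Navier polyharmonic operators
($s\in\mathbb N$). In \cite{LW}, the Hessian statements assume
$\partial\Omega\in C^{2,\vartheta}$, and positivity away from the critical
point assumes in addition that $s<1$ or $N>3s$. Neither restriction is needed
here.

There is one observation behind each theorem. For Theorem~\ref{thm:green}, we
discretize the Brownian path as in \cite{BL,LW}, but integrate in time
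\emph{before} integrating in space. What remains is a negative power of a
seminorm, to which the Borell--Brascamp--Lieb inequality applies directly. In
\cite{LW} that inequality is applied only after a space-time convexity
property of $p_\Omega$, of the type found by Borell \cite{Borell93}, has been
proved; we do not need that property. For analyticity, we start from the
difference $g_t-p_\Omega$ as in \cite{LW}, but regard it as a single caloric
function of $2N$ space variables. The textbook derivative estimate for
harmonic functions \cite[Theorem~2.10]{GT} then carries over with the same
proof. For Theorem~\ref{thm:hessian}, the strict convexity of
$r\mapsto r^{-m}$ reduces the problem to finding a loop which fits in
$\Omega$ at $y+\eta$ and does not fit at $y$.

The closest precedent we know for this use of \eqref{eq:loop} is the work of
Liu--Peng--Zhong \cite{LPZ}. They prove strict convexity of
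$y\mapsto\int_{\R^N\setminus\Omega}|x-y|^{-2N}\dd x$ by writing it as a
spherical average of a negative power of the distance to $\partial\Omega$
along a ray, which is concave in $y$. In \eqref{eq:loop}, loops take the place
of rays. Expressing potential-theoretic quantities by the mass of Brownian
loops leaving a domain is also familiar in the plane; see Lawler--Werner
\cite{LawlerWerner}. The bound \eqref{eq:lower} comes from a supporting
half-space, as in \cite{LW}. No result of \cite{LW} or \cite{LPZ} is used in
the proofs.

Sections~\ref{sec:green}, \ref{sec:robin} and~\ref{sec:hessian} prove
Theorems~\ref{thm:green}, \ref{thm:robin} and~\ref{thm:hessian},
respectively. The last two theorems do not depend on the first.

\section{Green-kernel convexity at real spectral orders}\label{sec:green}

\subsection{Brownian bridges and the dilation radius}

Let $\mathcal L$ be the space of continuous maps $[0,1]\to\R^N$ vanishing at
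both endpoints, with the supremum norm. For $x,y\in\Omega$, $r\ge0$ and
$b\in\mathcal L$, put
\[
 \gamma_r(\tau):=(1-\tau)x+\tau y+rb(\tau),\qquad 0\le\tau\le1.
\]
We write $\gamma_r\subset\Omega$ if the whole path lies in $\Omega$.

When $b$ is the Brownian loop, $\gamma_{\sqrt t}$ is the Brownian bridge from
$x$ to $y$ of duration $t$, parametrized by $[0,1]$. We use the following
classical facts; see \cite[Chapter~1]{Sznitman} and \cite{KS} for background.
\begin{itemize}
\item[(B1)] The vector $(\gamma_{\sqrt t}(j/n))_{j=1}^{n-1}$ has density
$g_t(x-y)^{-1}\prod_{j=1}^n g_{t/n}(z_j-z_{j-1})$, where $z_0=x$ and $z_n=y$.
\item[(B2)] $p_\Omega(t,x,y)=g_t(x-y)\,\PP(\gamma_{\sqrt t}\subset\Omega)$.
\item[(B3)] For a unit vector $\nu$ and $a\ge0$, the reflection principle
gives $\PP(\max_\tau b(\tau)\cdot\nu\ge a)=e^{-a^2}$.
\item[(B4)] Every nonempty open subset of $\mathcal L$ has positive
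probability. Indeed, Wiener measure has full support, and $W\mapsto b$ is a
continuous map onto $\mathcal L$.
\end{itemize}
We discard the null event $b\equiv0$ and extend \eqref{eq:rho-intro} to two
endpoints by
\[
 \rho_b(x,y):=\sup\{r\ge0:\gamma_r\subset\Omega\},
 \qquad\text{so that }\rho_b(y)=\rho_b(y,y).
\]

\begin{lemma}\label{lem:rho}
For $b\in\mathcal L\setminus\{0\}$, the function $\rho_b$ is finite and
concave on $\Omega\times\Omega$. If $x$ and $y$ are at distance at least
$\delta>0$ from $\partial\Omega$, then $\rho_b(x,y)\ge\delta/\|b\|_\infty$.
Moreover, for $r\ge0$,
\begin{equation}\label{eq:fits}
 \gamma_r\subset\Omega\iff r<\rho_b(x,y),
 \qquad\qquad
 \gamma_r\subset\overline\Omega\ \Longrightarrow\ r\le\rho_b(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The radius is finite because $\Omega$ is bounded. The lower bound holds
because $\Omega$ contains the convex hull of $B_\delta(x)\cup B_\delta(y)$.
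Since $\gamma_r(\tau)$ is linear in $(x,y,r)$, the set
$\{(x,y,r):\gamma_r\subset\Omega\}$ is convex. It contains
$\Omega\times\Omega\times\{0\}$, and it is open in
$\Omega\times\Omega\times[0,\infty)$ by compactness of $[0,1]$. This gives
concavity and the equivalence in \eqref{eq:fits}. Finally, if
$\gamma_r\subset\overline\Omega$, then
$\gamma_{\lambda r}=(1-\lambda)\gamma_0+\lambda\gamma_r\subset\Omega$ for all
$0\le\lambda<1$, so $r\le\rho_b(x,y)$.
\end{proof}

By \eqref{eq:fits}, the sets $\{b:\rho_b(x,y)>r\}$ are open. Thus
$\rho_b(x,y)$ is a positive random variable, and (B2) reads
\begin{equation}\label{eq:heat}
 p_\Omega(t,x,y)=g_t(x-y)\,\PP\bigl(\sqrt t<\rho_b(x,y)\bigr).
\end{equation}

\subsection{Discrete kernels and the convexity theorem}

We recall the Borell--Brascamp--Lieb inequality \cite{Borell75,BL} in its
form for marginals. It is the case of exponent $\alpha=-1/(m+d)>-1/d$ in
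$\R^d$, for which $\alpha/(1+d\alpha)=-1/m$.

\begin{lemma}[Borell, Brascamp--Lieb]\label{lem:BBL}
Let $U\subset\R^k$ and $V\subset\R^d$ be nonempty bounded open convex sets,
let $m>0$, and let $\varphi$ be a convex function on $U\times V$ with
$\inf\varphi>0$. Then
\[
 u\longmapsto\Bigl(\int_V\varphi(u,v)^{-m-d}\dd v\Bigr)^{-1/m}
\]
is convex on $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
For $n\ge2$ and $x,y\in\Omega$, let $E_n(t)$ be the event that
$\gamma_{\sqrt t}(j/n)\in\Omega$ for $j=1,\dots,n-1$, and set
\[
 K_n(x,y):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}g_t(x-y)\,\PP(E_n(t))\dd t
 \in(0,\infty].
\]
The product of Gaussians in (B1) equals $(4\pi t/n)^{-nN/2}e^{-nQ^2/(4t)}$,
where
\[
 Q(z_0,\dots,z_n):=\Bigl(\sum_{j=1}^n|z_j-z_{j-1}|^2\Bigr)^{1/2}.
\]
We integrate first in $t$, using Tonelli's theorem and the substitution
$t=Q^2t'$. With $d:=(n-1)N$, so that $nN-2s=m+d$, this gives
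\[
 K_n(x,y)=c_n\int_{\Omega^{n-1}}Q(x,z_1,\dots,z_{n-1},y)^{-m-d}\dd z
\]
for a constant $c_n=c_n(N,s)\in(0,\infty)$. The seminorm $Q$ is convex. Apply
Lemma~\ref{lem:BBL} to $Q+\varepsilon$ and let $\varepsilon\downarrow0$. By
monotone convergence, $K_n^{-1/m}$ is convex on $\Omega\times\Omega$, where
$\infty^{-1/m}:=0$.

Now fix $x,y$ and let $n=2^k\to\infty$. The events $E_{2^k}(t)$ decrease. By
continuity of the path and \eqref{eq:fits},
\[
 \{\sqrt t<\rho_b(x,y)\}\subset\bigcap_kE_{2^k}(t)
 \subset\{\sqrt t\le\rho_b(x,y)\}.
\]
The outer events have the same probability for all but countably many $t$,
and their probabilities tend to $1$ as $t\downarrow0$. If $x\ne y$, then
\eqref{eq:heat} and dominated convergence, with majorant $t^{s-1}g_t(x-y)$,
give $K_{2^k}(x,y)\to K_{s,\Omega}(x,y)\in(0,\infty)$. If $x=y$, then
$K_{2^k}(x,y)=\infty$ for all $k$, because $t^{s-1-N/2}$ is not integrable at
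$0$. Hence $K_{2^k}^{-1/m}\to\Psi_{s,\Omega}$ pointwise on
$\Omega\times\Omega$. The limit is a finite convex function on an open set,
and is therefore continuous.
\end{proof}

\section{The regular part and the loop representation}\label{sec:robin}

Write $X=(x,y)$ and $q(t,X):=g_t(x-y)-p_\Omega(t,x,y)$. By \eqref{eq:heat},
\begin{equation}\label{eq:q}
 q(t,X)=g_t(x-y)\,\PP\bigl(\rho_b(X)\le\sqrt t\bigr).
\end{equation}
Analyticity of the regular part will follow from one estimate on $q$.

\begin{lemma}\label{lem:derivatives}
Let $0<r\le1$ and $\overline{B_{2r}(X_0)}\subset\Omega\times\Omega$. There is
a constant $C$ such that
\[
 |D_X^\alpha q(t,X)|\le C^{|\alpha|+1}|\alpha|!\,(1+t)^{-N/2}
\]
for all multiindices $\alpha$, all $t>0$ and all $X\in B_r(X_0)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that both components of every point of $B_{2r}(X_0)$ are
at distance at least $\delta$ from $\partial\Omega$. On this ball,
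\eqref{eq:q}, Lemma~\ref{lem:rho} and (B3), applied to the $2N$ signed
coordinate vectors, give
\begin{equation}\label{eq:q-bound}
 0\le q(t,X)\le(4\pi t)^{-N/2}\,\PP\bigl(\|b\|_\infty\ge\delta/\sqrt t\bigr)
 \le2N(4\pi t)^{-N/2}e^{-\delta^2/(Nt)}.
\end{equation}
Both heat kernels solve the heat equation in $x$ and in $y$, so
$2\partial_tq=\Delta_Xq$ for $t>0$. Set $q=0$ for $t\le0$. By
\eqref{eq:q-bound}, $q\to0$ uniformly as $t\downarrow0$, so integration by
parts produces no boundary term at $t=0$. The equation therefore holds in
distributions on $\R\times B_{2r}(X_0)$, and $q$ is smooth there by
hypoellipticity of the heat operator.

Let $P_\ell(t,X):=(t-\ell^2,t]\times B_\ell(X)$. The interior gradient
estimate \cite[Section~2.3.3]{Evans} states that a solution of
$2\partial_tu=\Delta_Xu$ near $\overline{P_\ell(t,X)}$ satisfies
\[
 |\nabla_Xu(t,X)|\le\frac{C_0}{\ell}\sup_{P_\ell(t,X)}|u|,
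 \qquad C_0=C_0(N).
\]
Spatial derivatives of $q$ solve the same equation. For $k=|\alpha|\ge1$,
apply the estimate $k$ times with $\ell=r/k$. All cylinders involved lie in
$P_r(t,X)$, and $k^k\le e^kk!$, so
\[
 |D_X^\alpha q(t,X)|\le\Bigl(\frac{eC_0}{r}\Bigr)^kk!\sup_{P_r(t,X)}q.
\]
This also holds for $k=0$. By \eqref{eq:q-bound} and $r\le1$, the supremum is
at most a constant times $(1+t)^{-N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robin}]
Off the diagonal,
\begin{equation}\label{eq:H}
 H_{s,\Omega}(X)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}q(t,X)\dd t.
\end{equation}
Since $0<s<N/2$, the function $t^{s-1}(1+t)^{-N/2}$ is integrable on
$(0,\infty)$. By Lemma~\ref{lem:derivatives}, the right-hand side of
\eqref{eq:H} is smooth on all of $\Omega\times\Omega$, and its derivatives of
order $k$ are locally bounded by $C^{k+1}k!$. By Taylor's formula it is real
analytic. The extension is unique because the complement of the diagonal is
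dense.

Taking $X=(y,y)$ in \eqref{eq:q} and \eqref{eq:H}, we obtain from Tonelli's
theorem
\[
 R_{s,\Omega}(y)
 =\frac1{(4\pi)^{N/2}\Gamma(s)}\,\E\int_{\rho_b(y)^2}^\infty t^{-1-m/2}\dd t
 =\kappa\,\E\bigl[\rho_b(y)^{-m}\bigr].
\]
This proves \eqref{eq:loop}.

Let $\delta=\dist(y,\partial\Omega)$. A supporting hyperplane at a nearest
boundary point gives a unit vector $\nu$ with $(x-y)\cdot\nu<\delta$ for all
$x\in\Omega$. Hence $\rho_b(y)M\le\delta$, where
$M:=\max_\tau b(\tau)\cdot\nu$. By (B3), $M^2$ is exponentially distributed
with mean $1$. Therefore
\[
 R_{s,\Omega}(y)\ge\kappa\,\delta^{-m}\,\E[M^m]
 =\kappa\,\Gamma(1+m/2)\,\delta^{-m}=a_{N,s}(2\delta)^{-m}.\qedhere
\]
\end{proof}

\section{Hessian positivity and nondegeneracy of the Robin center}
\label{sec:hessian}

The functions $\rho_b$ need not be differentiable, so we apply second
differences to \eqref{eq:loop}. We abbreviate $R:=R_{s,\Omega}$.

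\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
Fix $y\in\Omega$ and $\eta\ne0$. After rescaling $\eta$, we may assume that
$y\pm\eta\in\Omega$. Put $\rho:=\rho_b(y)$, and let $\sigma$ be the right
derivative at $h=0$ of the concave function $h\mapsto\rho_b(y+h\eta)$. It is
finite, and it is measurable in $b$ as a limit of difference quotients.
Concavity gives
\begin{equation}\label{eq:tangent}
 0<\rho_b(y+h\eta)\le\rho+h\sigma,\qquad |h|\le1.
\end{equation}
By \eqref{eq:loop} and \eqref{eq:tangent}, for $0<h\le1$,
\[
 \frac{R(y+h\eta)+R(y-h\eta)-2R(y)}{h^2}
 \ge\kappa\,\E\left[
 \frac{(\rho+h\sigma)^{-m}+(\rho-h\sigma)^{-m}-2\rho^{-m}}{h^2}\right].
\]
The integrand is nonnegative because $r\mapsto r^{-m}$ is convex. Since $R$
is smooth, letting $h\downarrow0$ and using Fatou's lemma yields
\begin{equation}\label{eq:hessian}
 D^2R(y)[\eta,\eta]\ge\kappa\,m(m+1)\,\E\bigl[\rho^{-m-2}\sigma^2\bigr].
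\end{equation}

We claim that $\PP(\sigma>0)>0$. Consider the open set
\[
 \mathcal O:=\bigl\{b\in\mathcal L:\ y+\eta+b\subset\Omega,\quad
 y+b(\tfrac12)\notin\overline\Omega\bigr\}.
\]
As $\Omega$ is bounded, we can choose $z\in\Omega$ with
$z\cdot\eta<\inf_{x\in\Omega}x\cdot\eta+|\eta|^2$. Then
$z-\eta\notin\overline\Omega$, while the segment from $y+\eta$ to $z$ lies in
$\Omega$. Thus $\mathcal O$ contains the loop
$\tau\mapsto\sin(\pi\tau)(z-y-\eta)$, and $\PP(\mathcal O)>0$ by (B4). For
$b\in\mathcal O$, \eqref{eq:fits} and \eqref{eq:tangent} give
\[
 \rho\le1<\rho_b(y+\eta)\le\rho+\sigma.
\]
This proves the claim, and \eqref{eq:hessian} shows that
$D^2R(y)[\eta,\eta]>0$.

It follows that $R$ is strictly convex. By \eqref{eq:lower}, it tends to
$+\infty$ at $\partial\Omega$ and so attains its minimum in $\Omega$. Strict
convexity excludes any other critical point, and the Hessian at the minimizer
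is positive definite.
\end{proof}

\begin{remark}
The same argument shows that $R^{-1/m}$ has negative definite Hessian
throughout $\Omega$. For $0<|h|\le1$, the difference quotients at $0$ of the
convex function $h\mapsto\rho_b(y+h\eta)^{-m}$ lie between those for $h=-1$
and $h=1$, which are integrable. Hence
$DR(y)[\eta]=-\kappa m\,\E[\rho^{-m-1}\sigma]$. The construction of
$\mathcal O$ with $-\eta$ in place of $\eta$ gives
$\rho<\rho_b(y-\eta)\le\rho-\sigma$ with positive probability. So
$\sigma/\rho$ takes both signs with positive probability, and the
Cauchy--Schwarz inequality below is strict:
\[
 \bigl(DR(y)[\eta]\bigr)^2
 <\kappa^2m^2\,\E[\rho^{-m}]\,\E[\rho^{-m-2}\sigma^2]
 \le\frac m{m+1}\,R(y)\,D^2R(y)[\eta,\eta].
\]
The last step uses \eqref{eq:loop} and \eqref{eq:hessian}. The resulting
inequality is equivalent to $D^2(R^{-1/m})(y)[\eta,\eta]<0$. For $s=1$ and
$N\ge3$, this recovers the strict concavity of the harmonic radius proved by
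Cardaliaguet--Tahraoui \cite{CT}.
\end{remark}

\end{document}
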